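# A short proof of sine kernel asymptotics for sparse Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuer and Weissman proved that the Christoffel–Darboux kernel of a half-line Schrödinger operator with a sufficiently sparse decaying potential converges, after rescaling, to the sine kernel. We give a one-page proof using only variation of parameters, Gronwall's inequality and the integral of a product of two cosines. A further half page replaces "sufficiently sparse" by the explicit condition $\int_x^{2x}|V|\to0$, which every Pearson potential satisfies. We also determine exactly which sequences of bump positions give the sine kernel for all decaying amplitudes.

## 1. Introduction

Let $V$ be real and integrable on bounded subsets of $[0,\infty)$. For $z\in\mathbb C$, let $u(z,x)$ solve
$$-u''+Vu=zu,\qquad u(z,0)=1,\quad u'(z,0)=0,$$
where primes denote derivatives in $x$. The continuum Christoffel–Darboux kernel, introduced by Maltsev [9], is
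$$S_L(z,w)=\int_0^L u(z,x)\,u(w,x)\,dx .$$
Write $\operatorname{sinc}t=(\sin t)/t$, with $\operatorname{sinc}0=1$. We say that $V$ has *sine kernel asymptotics* if
$$\lim_{L\to\infty}\frac{S_L(\xi+a/L,\ \xi+b/L)}{S_L(\xi,\xi)}=\operatorname{sinc}\frac{a-b}{2\sqrt\xi}\tag{1}$$
uniformly for $\xi$ in compact subsets of $(0,\infty)$ and $a,b$ in compact subsets of $\mathbb C$. Here $1/(2\sqrt\xi)=\pi\rho(\xi)$, where $\rho$ is the free density of states.

We consider potentials
$$V(x)=\sum_{n\ge1}\lambda_nW(x-N_n),\qquad 0<N_1<N_2<\cdots\to\infty,\tag{2}$$
where the $\lambda_n$ are real and $W$ is real, integrable and supported in $[0,1]$.

**Theorem 1** (Breuer–Weissman [3]). *Fix $W$ and a sequence $\lambda_n\to0$. There are thresholds $\widetilde N_n=\widetilde N_n(N_1,\dots,N_n)$ such that the potential (2) has sine kernel asymptotics whenever $N_{n+1}\ge\widetilde N_n$ for all $n$.*

In [3] this is stated for smooth $W\ge0$ and $|\operatorname{Im}a|,|\operatorname{Im}b|\le1$. We do not need these restrictions.

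The interest of the theorem comes from a result of Kiselev, Last and Simon [6, Theorem 1.6], which extends work of Pearson [10]. Suppose that $W\ge0$ is bounded and nonzero, $\lambda_n\to0$ and $N_n/N_{n+1}\to0$; then (2) is called a *Pearson potential*. If also $\sum\lambda_n^2=\infty$, the spectrum in $(0,\infty)$ is purely singular continuous. Breuer and Weissman deduce that clock spacing of eigenvalues can coexist with singular continuous spectrum.

### Previous work

To my knowledge, the proof in [3] is the only proof of Theorem 1 in the literature. It adapts Breuer's argument for Jacobi matrices [1], which Breuer and Seelig [2] also adapted to the unit circle.

There are general criteria for sine kernel limits in terms of spectral data. The criterion of Eichinger, Lukić and Simanek [4] requires the imaginary part of the Weyl function to have a finite positive boundary value. For singular spectrum this fails at almost every energy. Eichinger, Lukić and Woracek [5] give a necessary and sufficient condition in terms of tangent measures, but in their application to sparse matrices Breuer's theorem is an input. Lukić and Simanek [8] bound eigenvalue spacings from above in terms of $\int_0^L|V|$.

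### What is new

The main contribution is the proof of Theorem 1 in Section 2.

The proof in [3] compares the *kernels* of successive truncations of $V$ by the Christoffel–Darboux formula. This introduces a factor $1/(a-b)$, which is removed by complex analysis. It also requires a separate comparison of normalizations, and an auxiliary sequence of energy intervals on which the constants grow slowly relative to $1/|\lambda_n|$.

We instead compare the *solution* with a single cosine, in mean square on $[0,L]$. Since $S_L$ is an integral of a product of solutions, (1) then follows from the Cauchy–Schwarz inequality. None of the steps just listed is needed.

We keep from [1, 3] the variation of parameters, the normalization by the squared amplitude and the inductive placement of bumps. Deducing local spectral asymptotics from plane-wave asymptotics is classical for summable perturbations; see, for example, [7].

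The method also gives two results that appear to be new.

**Theorem 2.** *If $\int_x^{2x}|V(t)|\,dt\to0$ as $x\to\infty$, then $V$ has sine kernel asymptotics.*

**Theorem 3.** *Fix $W\ge0$ with $\int W>0$, and fix $(N_n)$. The potential (2) has sine kernel asymptotics for every sequence $\lambda_n\to0$ if and only if*
$$\sup_{x>0}\ \#\{n: x\le N_n\le 2x\}<\infty .$$

Thus $N_n=2^n$ is already sparse enough, and (1) holds for every Pearson potential. For instance, $N_n=n!$ and $\lambda_n=n^{-1/2}$ give an explicit example with singular continuous spectrum. Theorems 2 and 3 are proved in Sections 3 and 4 and are not used for Theorem 1.

## 2. Proof of Theorem 1

Fix $m\ge1$. It suffices to prove (1) uniformly for
$$\xi\in[1/m,m],\qquad |a|,|b|\le m .$$
The constant $C$ and the constants in $O(\cdot)$ depend only on $m$. Let $L\ge2m^2$, and put $z=\xi+a/L$ and $w=\xi+b/L$. Then $\operatorname{Re}z\ge1/(2m)$, and the principal square root satisfies
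$$\sqrt z=\sqrt\xi+\frac{a}{2\sqrt\xi\,L}+O(L^{-2}).\tag{3}$$
In particular, $\operatorname{Im}(\sqrt z\,x)=O(1)$ for $0\le x\le L$. The same holds for $w$.

On $\mathbb C^2$ we use the Euclidean norm $|p|$ and the bilinear product $p\cdot q=p_1q_1+p_2q_2$. For scalar or vector functions, put
$$\|f\|_L^2=\frac1L\int_0^L|f(x)|^2dx .$$

### Step 1. Variation of parameters

Let $\psi_z(x)=(\cos\sqrt z\,x,\ \sin\sqrt z\,x)^{\mathsf T}$, and define the amplitude
$$A(z,x)=u\,\psi_z+z^{-1}u'\,\psi_z' .$$
It is jointly continuous for $\operatorname{Re}z>0$ and $x\ge0$. At $z=\xi$ it is real and nonzero, since $|A|^2=u^2+u'^2/\xi$.

From $\psi_z\cdot\psi_z=1$, $\psi_z\cdot\psi_z'=0$ and $\psi_z''=-z\psi_z$ we get
$$u=A\cdot\psi_z,\qquad A'=z^{-1}Vu\,\psi_z'=VM_zA,\qquad\text{where } M_z=z^{-1}\psi_z'\psi_z^{\mathsf T}.\tag{4}$$
By (3), $|\psi_z|\le C$ and $\|M_z\|\le C$ on $[0,L]$. Gronwall's inequality therefore gives
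$$|A(z,x)-A(z,y)|\le\Big(\exp\Big(C\Big|\int_y^x|V|\Big|\Big)-1\Big)\,|A(z,y)|,\qquad x,y\in[0,L].\tag{5}$$

### Step 2. A nearly constant amplitude gives the sine kernel

**Lemma.** *Suppose that for all large $L$ and all $\xi\in[1/m,m]$ there is a vector $B=B(\xi,L)\in\mathbb R^2\setminus\{0\}$ with*
$$\|A(\xi+a/L,\cdot)-B\|_L\le\delta_L|B|\qquad\text{for all }|a|\le m,$$
*where $\delta_L\to0$. Then (1) holds uniformly for $\xi\in[1/m,m]$ and $|a|,|b|\le m$.*

*Proof.* Write $B=|B|(\cos\varphi,\sin\varphi)^{\mathsf T}$ and $f_z(x)=\cos(\sqrt z\,x-\varphi)$. Then $f_z=O(1)$ on $[0,L]$, and $B\cdot\psi_z=|B|f_z$. Since $u=A\cdot\psi_z$, we have
$$\big\|\,u(z,\cdot)/|B|-f_z\big\|_L\le C\delta_L,$$
and likewise for $w$. By Cauchy–Schwarz, for large $L$,
$$\frac{2S_L(z,w)}{L|B|^2}=\frac2L\int_0^Lf_zf_w\,dx+O(\delta_L).$$
The product formula for cosines gives
$$\frac2L\int_0^Lf_zf_w\,dx=\operatorname{sinc}\big((\sqrt z-\sqrt w)L\big)+\frac{\sin\big((\sqrt z+\sqrt w)L-2\varphi\big)+\sin2\varphi}{(\sqrt z+\sqrt w)L}.$$
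Hence, by (3),
$$\frac{2S_L(z,w)}{L|B|^2}=\operatorname{sinc}\frac{a-b}{2\sqrt\xi}+O(\delta_L+L^{-1}).$$
Dividing by the same formula with $a=b=0$ gives (1). ∎

### Step 3. Placing the bumps

Suppose that $N_1,\dots,N_n$ are given. We will take $\widetilde N_n\ge N_n+1$, so
$$A_n(z,x)=A\big(z,\min\{x,N_n+1\}\big)\qquad\text{and}\qquad B_n(\xi)=A(\xi,N_n+1)$$
depend only on the first $n$ bumps. Splitting the integral at $N_n+1$ gives
$$\|A_n(z,\cdot)-B_n(\xi)\|_L^2\le\frac{N_n+1}{L}\max_{x\le N_n+1}|A(z,x)-B_n(\xi)|^2+|A(z,N_n+1)-A(\xi,N_n+1)|^2 .$$
Since $A$ is continuous, the right side tends to $0$ as $L\to\infty$, uniformly for $\xi\in[1/n,n]$ and $|a|\le n$. Also, $|B_n|$ has a positive minimum on $[1/n,n]$. So we can choose $\widetilde N_n\ge\max\{N_n+1,\,2n^2\}$ such that
$$\|A_n(z,\cdot)-B_n(\xi)\|_L\le\frac{|B_n(\xi)|}{n}\qquad\text{for } L\ge\widetilde N_n,\ \ \xi\in[1/n,n],\ \ |a|\le n .\tag{6}$$
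This defines the thresholds. They do not depend on $m$.

Now assume that $N_{n+1}\ge\widetilde N_n$ for all $n$. For large $L$, define $n=n(L)$ by $N_{n+1}\le L<N_{n+2}$. Then $n\to\infty$ as $L\to\infty$, so eventually $n\ge m$ and (6) applies.

Only the $(n+1)$st bump contributes to $V$ on $(N_n+1,L)$. Hence (5), with $y=N_n+1$, gives
$$|A-A_n|\le\varepsilon_n|A_n|\ \text{ on }[0,L],\qquad\text{where }\ \varepsilon_n=\exp\big(C|\lambda_{n+1}|\,\|W\|_{L^1}\big)-1\to0 .$$
By (6) we have $\|A_n(z,\cdot)\|_L\le2|B_n(\xi)|$, and so
$$\|A(z,\cdot)-B_n(\xi)\|_L\le\Big(2\varepsilon_n+\frac1n\Big)|B_n(\xi)| .$$
The Lemma applies with $B=B_n(\xi)$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We keep the notation and Steps 1 and 2, and verify the hypothesis of the Lemma with $B=A(\xi,L)$.

The derivative of $M_z(x)$ with respect to $\sqrt z$ is $O(1+x)$ on the segment from $\sqrt\xi$ to $\sqrt z$, and this segment has length $O(1/L)$. After enlarging $C$, we therefore have
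$$\|M_z(x)-M_\xi(x)\|\le C(1+x)/L,\qquad 0\le x\le L .$$
Put
$$E(x)=\exp\Big(C\int_x^L|V|\Big),\qquad \eta_L=\frac{E(0)^2}{L}+\frac1L\int_0^L(E^2-1)\,dx .$$

**Dependence on $x$.** By (5), $|A(\xi,x)-B|\le(E(x)-1)|B|$. Since $(E-1)^2\le E^2-1$, this gives
$$\|A(\xi,\cdot)-B\|_L\le\sqrt{\eta_L}\,|B| .\tag{7}$$

**Dependence on $z$.** Let $D=A(z,\cdot)-A(\xi,\cdot)$. Then $D(0)=0$, and by (4),
$$D'=VM_zD+V(M_z-M_\xi)A(\xi,\cdot).$$
Since $E'=-C|V|E$ and $|A(\xi,\cdot)|\le E|B|$, we have almost everywhere
$$(E|D|)'\le C|V|\,\frac{1+x}{L}\,E^2|B|=-\frac{|B|}{2L}(1+x)\,(E^2-1)' .$$
The right side is nonnegative. Integrating by parts and using $E(L)=1$, we see that its integral over $[0,L]$ is at most $\eta_L|B|/2$. As $E\ge1$, it follows that
$$|D(x)|\le\eta_L|B|/2,\qquad 0\le x\le L.\tag{8}$$

By (7), (8) and the Lemma, it remains to show that $\eta_L\to0$.

**The limit of $\eta_L$.** Choose $x_0\ge1$ such that $\exp(2C\int_x^{2x}|V|)\le\sqrt2$ for all $x\ge x_0$. For $x_0\le x\le L$, the interval $[x,L]$ is covered by at most $1+\log_2(L/x)$ intervals $[2^jx,2^{j+1}x]$ with $j\ge0$. Hence $E(x)^2\le(2L/x)^{1/2}$. Since $V$ is integrable on $[0,x_0]$, there is a constant $K$, independent of $L\ge x_0$, such that
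$$E(x)^2\le K\big(L/\max\{x,1\}\big)^{1/2},\qquad 0\le x\le L .$$
Therefore
$$\eta_L\le KL^{-1/2}+\int_0^1\big(E(sL)^2-1\big)\,ds .$$
The integrand lies between $0$ and $Ks^{-1/2}$. For each fixed $s>0$ it tends to $0$, because $\int_{sL}^L|V|\to0$. Dominated convergence gives $\eta_L\to0$. ∎

## 4. Proof of Theorem 3

**Sufficiency.** For $x\ge2$, only bumps with $N_n\in[x/2,2x]$ meet $[x,2x]$. If the supremum is finite, there are boundedly many of them, and their amplitudes tend to $0$ as $x\to\infty$. So Theorem 2 applies.

**Necessity.** Suppose that the supremum is infinite. We make many small bumps act like one bump of fixed size. Take $\xi=1$ and $a=b\in[0,4\pi]$, so that $z$ and $A$ are real. Let $c\in(0,1)$ be a small constant. Put $\omega=\int_0^1W(t)e^{2it}dt$, which is nonzero because $\operatorname{Im}\omega>0$.

For each $j$ there are arbitrarily large $x$ such that $[x,2x]$ contains at least $j^3$ sites $N_n$. Divide $[x,2x]$ into $j$ equal intervals and the unit circle into $j$ equal arcs. By the pigeonhole principle there is a cluster of $j$ sites which, with $X_j$ denoting the smallest of them, satisfy
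$$X_j\le N_n\le(1+1/j)X_j,\qquad |e^{2iN_n}-e^{2iX_j}|\le2\pi/j .\tag{9}$$

Choose such clusters successively, with $X_j>2X_{j-1}+1$. Set $\lambda_n=c/j$ on the $j$th cluster and $\lambda_n=0$ at all other sites, so that $\lambda_n\to0$. The $j$th cluster of bumps is supported in $[X_j,Y_j]$, where $Y_j=(1+1/j)X_j+1$.

For $j\ge2$, put $B=A(1,Y_{j-1})$ and $L=2X_j$. The function $A(z,\cdot)$ is constant on $[Y_{j-1},X_j]$. So, by continuity as in Step 3, we may take $X_j$ so large that for all $a\in[0,4\pi]$,
$$|A(z,X_j)-B|\le\frac{|B|}j,\qquad \frac1L\int_0^{X_j}|A(z,x)-B|^2dx\le\frac{|B|^2}j .\tag{10}$$

Now let $j\to\infty$, drop the index $j$, and write $B=|B|(\cos\varphi,\sin\varphi)^{\mathsf T}$. All errors below are uniform in $a$. The constants in $O(\cdot)$ may depend on $W$, but not on $c$ or $j$.

We have $\int_X^YV=c\int W$. On $[X,Y]$, (5) and (10) give $|A-B|\le(O(c)+o(1))|B|$, and (3) gives $2\sqrt z\,x=2x+a/2+o(1)$. Hence, by (4),
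$$(|A|^2)'=2z^{-1}V\,(A\cdot\psi_z)(A\cdot\psi_z')=-V|B|^2\big(\sin(2x+a/2-2\varphi)+O(c)+o(1)\big)$$
on $[X,Y]$. By (9), $\int_X^YVe^{2ix}dx=c\,\omega e^{2iX}+o(1)$. Integration therefore gives
$$\frac{|A(z,Y)|^2}{|B|^2}=1-c\,g(a)+O(c^2)+o(1),\qquad\text{where } g(a)=\operatorname{Im}\big(\omega e^{i(2X-2\varphi+a/2)}\big).$$

Next we integrate $u^2=(A\cdot\psi_z)^2$ over $[0,L]$ in three pieces.

- The interval $[0,X]$ contributes $(\frac14+o(1))L|B|^2$, by (10).
- The interval $[X,Y]$ contributes $o(L|B|^2)$, since its length is $o(L)$.
- The interval $[Y,L]$, on which $A$ is constant, contributes $(\frac14+o(1))L|A(z,Y)|^2$.

Thus
$$\frac{S_L(z,z)}{L|B|^2}=\frac12-\frac c4\,g(a)+O(c^2)+o(1).$$
The left side is bounded, so (1) would force its oscillation over $a\in[0,4\pi]$ to tend to $0$. But $g$ takes both values $\pm|\omega|$, so this oscillation is at least $c|\omega|/2-O(c^2)-o(1)$. For small $c$, therefore, (1) fails. ∎
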